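\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\dsg{\operatorname{\mathsf{D}_{sg}}}
\def\db{\operatorname{\mathsf{D}^b}}
\def\H{\mathsf{H}}
\def\K{\mathsf{K}}
\def\syz{\mathsf{\Omega}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\curv{\operatorname{curv}}
\def\T{\mathcal{T}}
\def\N{\mathcal{N}}
\def\SS{\mathcal{S}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\xx{\boldsymbol{x}}
\begin{document}
\title{Vanishing of complexities in singularity categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We decide when the Dimitrov--Haiden--Katzarkov--Kontsevich complexity $\delta_t$ vanishes on the singularity category of a commutative noetherian ring, for all $t<0$, and for all $t$ if the ring is Gorenstein.
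The threshold is given by the growth rate of the Betti numbers of the residue fields.
In particular, $\delta_t$ vanishes for every $t\ne0$ if and only if the ring is locally a complete intersection, which answers a question of Takahashi.
\end{abstract}
\maketitle

\section{Results}

Dimitrov, Haiden, Katzarkov and Kontsevich \cite{DHKK} attached to two objects $G,X$ of a triangulated category a function $\delta_t(G,X)$ of a real variable $t$, called the complexity.
It counts the shifted copies of $G$ needed to build $X$, where $G[n]$ is counted with weight $e^{nt}$, and categorical entropy is defined through its growth.
In the singularity category $\dsg(R)$ of Buchweitz \cite{B} and Orlov \cite{O}, a module is isomorphic to a shift of each of its syzygies.
As a result the complexity of a nonzero object can be zero, and then entropy carries no information.

Takahashi \cite{T} began the study of this phenomenon.
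He proved vanishing theorems, at every $t\ne0$ for complete intersections and at $t$ outside a bounded interval for isolated singularities, under the assumption that there is a split generator $G$.
He asked whether $\delta_t(G,X)=0$ holds for all $X$ and all $t\ne0$ over every commutative noetherian ring.\footnote{The accounts of \cite{An,P,T} given in this paper are from memory. No proof depends on them.}

In this paper we find exactly the rings for which the answer is affirmative, and we locate the threshold for the other rings.
We need no assumption on the singular locus, no excellence, and no generator.
Our main result is the following.

\begin{thm}\label{main}
Let $R$ be a commutative noetherian ring and $t$ a nonzero real number.
\begin{enumerate}[\rm(1)]
\item
The complexity $\delta_t$ vanishes on $\dsg(R)$ if and only if $\delta_t(k(\p),k(\p))=0$ in $\dsg(R_\p)$ for all prime ideals $\p$.
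\item
Let $t<0$.
Then $\delta_t$ vanishes on $\dsg(R)$ if and only if $\kappa(R_\p)<e^{-t}$ for all prime ideals $\p$.
\item
Let $R$ be Gorenstein.
Then $\delta_t$ vanishes on $\dsg(R)$ if and only if $\kappa(R_\p)<e^{|t|}$ for all prime ideals $\p$.
\end{enumerate}
\end{thm}

The notation is as follows.
We write $\db(R)$ for the bounded derived category of finitely generated $R$-modules, and $\dsg(R)$ for its Verdier quotient by the perfect complexes.
The residue field of $R_\p$ is $k(\p)$.
For a finitely generated module $M$ over a local ring $(R,\m,k)$, let $\beta_n(M)$ be the $n$th Betti number and $\curv M=\limsup_n\beta_n(M)^{1/n}$ the curvature.
We put $\kappa(R)=\curv k$.

For objects $G,X$ of a triangulated category $\T$, the complexity $\delta_t(G,X)\in[0,\infty]$ is the infimum of the sums $\sum_{i=1}^re^{n_it}$, taken over all towers
$$
0=E_0\to E_1\to\cdots\to E_r,\qquad\operatorname{cone}(E_{i-1}\to E_i)\cong G[n_i],
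$$
with $r\ge0$ such that $X$ is a direct summand of $E_r$.
We say that $\delta_t$ \emph{vanishes on} $\T$ if for every $X\in\T$ there is $G\in\T$ with $\delta_t(G,X)=0$.
Suppose that $\T$ has a split generator $G$, that is, an object whose thick closure is $\T$.
Then this condition means that $\delta_t(G,X)=0$ for all $X$; see Lemma \ref{basic}(4).

Theorem \ref{main} settles the question above.

\begin{cor}\label{ci}
The following are equivalent for a commutative noetherian ring $R$.
\begin{enumerate}[\rm(a)]
\item
The complexity $\delta_t$ vanishes on $\dsg(R)$ for all $t\ne0$.
\item
The complexity $\delta_t$ vanishes on $\dsg(R)$ for all $t<0$.
\item
The local ring $R_\p$ is a complete intersection for all prime ideals $\p$.
\end{enumerate}
\end{cor}

Over a local ring only the maximal ideal matters in (2) and (3).
This tells us where the entropy $h_t(\Phi)=\lim_n\frac1n\log\delta_t(G,\Phi^nG)$ of \cite{DHKK} is a real number.

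\begin{cor}\label{local}
Let $R$ be a singular local ring such that $\dsg(R)$ has a split generator $G$, and let $\Phi$ be a triangle autoequivalence of $\dsg(R)$.
Assume that $t\le0$ or that $R$ is Gorenstein.
\begin{enumerate}[\rm(1)]
\item
If $|t|\le\log\kappa(R)$, then $\delta_t(G,G)=1$ and $h_t(\Phi)$ is finite.
\item
If $|t|>\log\kappa(R)$, then $\delta_t(G,G)=0$ and $h_t(\Phi)=-\infty$.
\end{enumerate}
\end{cor}

The assumption in Corollary \ref{local} cannot be dropped.
Let $R$ be a local ring of embedding dimension $r\ge2$ with $\m^2=0$.
Then $\kappa(R)=r$ and $k[-1]\cong k^{\oplus r}$ in $\dsg(R)$.
For $t>0$ we get $\delta_t(k,k)\le e^{-t}<1$, which forces $\delta_t(k,k)=0$ by Lemma \ref{basic}(2).
So $\delta_t(k,k)\ne0$ precisely on the interval $[-\log r,0]$.
For $t>0$ and non-Gorenstein $R$, Theorem \ref{main}(1) reduces vanishing to the residue fields, but we do not have a general formula for the threshold.

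Vanishing of $\delta_t$ depends only on the triangulated structure, so we obtain an invariant of singular equivalence.
For Gorenstein local rings, the invariance of the complete intersection property is due to Puthenpurakal \cite{P}.

\begin{cor}\label{inv}
Let $R$ and $R'$ be commutative noetherian rings with $\dsg(R)$ triangle equivalent to $\dsg(R')$.
Then $R$ is locally a complete intersection if and only if so is $R'$.
If both rings are local, then $\kappa(R)=\kappa(R')$.
\end{cor}

Finally, the estimate behind the theorem gives a larger range of vanishing for modules whose resolutions grow slowly.

\begin{cor}\label{module}
Let $(R,\m,k)$ be a local ring, and let $M$ be a finitely generated module such that $M_\p$ has finite projective dimension for all $\p\ne\m$.
Then $\delta_t(k,M)=0$ in $\dsg(R)$ for all $t<0$ with $\curv M<e^{-t}$.
\end{cor}

\section{Proofs}

All rings are commutative and noetherian.
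Complexes are indexed homologically, so that $\H_i(X[1])=\H_{i-1}(X)$.
We use the same symbol for a complex and for its image in the singularity category.

By a \emph{$t$-weight} on a triangulated category $\T$ we mean a function $w$ from isomorphism classes of objects to $[0,\infty]$ such that
$$
w(0)=0,\qquad w(X[1])=e^tw(X),\qquad w(X)\le w(X\oplus Y)
$$
for all objects $X,Y$, and $w(Y)\le w(X)+w(Z)$ for all exact triangles $X\to Y\to Z\to X[1]$.
The composite of a $t$-weight with an exact functor is again a $t$-weight.
The first two lemmas are formal, and the basic inequalities in them go back to \cite[\S2]{DHKK}.

\begin{lem}\label{weight}
Let $G$ be an object of $\T$ and $w$ a $t$-weight on $\T$.
\begin{enumerate}[\rm(1)]
\item
The function $\delta_t(G,-)$ is a $t$-weight with $\delta_t(G,G)\le1$.
It is finite on the thick closure of $G$.
\item
One has $w(X)\le w(G)\,\delta_t(G,X)$ whenever both factors are finite.
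\item
The objects $X$ with $w(X)=0$ form a thick subcategory.
If $w$ is zero on a thick subcategory $\SS$, then it induces a $t$-weight on $\T/\SS$.
\end{enumerate}
\end{lem}

\begin{proof}
For any $t$-weight, the axioms show that the objects of weight zero form a thick subcategory, and so do the objects of finite weight.

(1) Only the inequality for an exact triangle $X\to Y\to Z\to X[1]$ needs an argument.
Take towers ending in $X\oplus X'$ and $Z\oplus Z'$.
The object $Y\oplus X'\oplus Z'$ is an extension of these two.
By the octahedral axiom it is the end of a tower whose cones are those of the two given towers.

(2) In a tower for $X$ we have $w(E_i)\le w(E_{i-1})+e^{n_it}w(G)$ and $w(X)\le w(E_r)$.
Add these inequalities and take the infimum.

(3) If a morphism $X\to Y$ has its cone in $\SS$, then the associated triangle and its rotation give $w(X)=w(Y)$.
Every isomorphism in $\T/\SS$ is represented by a roof of two such morphisms.
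Every exact triangle in $\T/\SS$ is isomorphic to the image of one in $\T$.
\end{proof}

\begin{lem}\label{basic}
Let $G,H,X$ be objects of $\T$.
\begin{enumerate}[\rm(1)]
\item
One has $\delta_t(G\oplus H,X)\le\delta_t(G,X)$.
\item
The number $\delta_t(G,G)$ is either $0$ or $1$.
\item
If $t\ne0$, $t'/t\ge1$ and $\delta_t(G,G)=0$, then $\delta_{t'}(G,G)=0$.
\item
Let $G$ be a split generator.
Then $\delta_t$ vanishes on $\T$ if and only if $\delta_t(G,G)=0$, if and only if $\delta_t(G,X)=0$ for all $X$.
\end{enumerate}
\end{lem}

\begin{proof}
Lemma \ref{weight} gives
\begin{equation}\label{mult}
\delta_t(H,X)\le\delta_t(H,G)\,\delta_t(G,X)
\end{equation}
whenever both factors are finite.
Since $\delta_t(G\oplus H,G)\le1$, this yields (1).
It also yields $\delta_t(G,G)\le\delta_t(G,G)^2$, and hence (2).

For (3), take a tower for $G$ with $\sum_ie^{n_it}<1$.
Then $n_it<0$, and so $n_it'\le n_it$, for all $i$.
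Thus $\delta_{t'}(G,G)<1$, and (2) applies.

For (4), suppose $\delta_t(H,G)=0$ for some $H$.
Then $\delta_t(G,G)\le\delta_t(G,H)\,\delta_t(H,G)=0$.
If $\delta_t(G,G)=0$, then $\delta_t(G,X)\le\delta_t(G,G)\,\delta_t(G,X)=0$ for all $X$.
The remaining implication is trivial.
\end{proof}

Let $(R,\m,k)$ be a local ring.
For a complex $Y$ put $\ell(Y)=\sum_i\ell(\H_iY)$, where $\ell$ denotes length.
Suppose that $Y\in\db(R)$ has $\ell(Y)<\infty$.
Truncations and composition series show that $Y$ is the end of a tower in which $k[i]$ occurs $\ell(\H_iY)$ times as a cone.
Therefore
\begin{equation}\label{cells}
\delta_t(k,Y)\le\sum_i\ell(\H_iY)\,e^{it}
\end{equation}
holds both in $\db(R)$ and in $\dsg(R)$.

For a sequence $\xx$ in a ring $R$, let $\K(\xx)$ be its Koszul complex.
The functor $\K(\xx)\otimes_R-$ is exact and preserves perfect complexes, so it acts on $\dsg(R)$.
If $\xx$ annihilates a module $M$, then $\K(\xx)\otimes_RM$ has zero differential and contains $M$ as a direct summand.
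Passing in this way to a Koszul complex, whose homology can be filtered by copies of $k$, is the device that Dao and Takahashi \cite{DT} used to bound the dimension of $\dsg(R)$.
We apply it to high syzygies and count the copies of $k$.
Write $\syz^nM$ for the $n$th syzygy in a minimal free resolution, and put $b_n(M)=\sum_{i=0}^n\beta_i(M)$.

\begin{prop}\label{upper}
Let $(R,\m,k)$ be a local ring and $M$ a finitely generated $R$-module.
Let $\xx=x_1,\dots,x_\nu$ generate an $\m$-primary ideal, and put $K=\K(\xx)$.
\begin{enumerate}[\rm(1)]
\item
For all $n\ge0$ one has $\ell(K\otimes_R\syz^nM)\le\ell(K\otimes_RM)+\ell(K)\,b_n(M)$.
\item
If $t<0$ and $\curv M<e^{-t}$, then $\delta_t(k,K\otimes_RM)=0$ in $\dsg(R)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F$ be the minimal free resolution of $M$, and let $F_{<n}$ be its subcomplex in degrees less than $n$.
There is an exact triangle
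$$
K\otimes_RF_{<n}\to K\otimes_RM\to(K\otimes_R\syz^nM)[n]\to(K\otimes_RF_{<n})[1]
$$
in $\db(R)$.
Its first term is an iterated extension of at most $b_n(M)$ shifted copies of $K$, which proves (1).

The first term is also perfect, so the second and third terms are isomorphic in $\dsg(R)$.
The homology of $K\otimes_R\syz^nM$ lies in nonnegative degrees.
For $t<0$, we get from \eqref{cells} and (1) that
$$
\delta_t(k,K\otimes_RM)\le e^{nt}\bigl(\ell(K\otimes_RM)+\ell(K)\,b_n(M)\bigr)
$$
for all $n$.
Choose $\lambda$ with $\max\{1,\curv M\}<\lambda<e^{-t}$.
Then $b_n(M)=O(\lambda^n)$, so the right side tends to zero.
\end{proof}

For the converse we use the Poincar\'e series $P_X(s)=\sum_n\dim_k\Tor_n^R(X,k)\,s^n$ of $X\in\db(R)$.
The symbol $\preccurlyeq$ denotes coefficientwise inequality.
The next lemma is of a familiar kind; compare \cite[\S4.2]{Av} for (1) and \cite{An} for (2).

\begin{lem}\label{series}
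Let $(R,\m,k)$ be a singular local ring, and let $K$ be the Koszul complex on a generating set of $\m$.
Put $\kappa=\kappa(R)$.
\begin{enumerate}[\rm(1)]
\item
For $X\in\db(R)$ one has
$$
P_X(s)\preccurlyeq\Bigl(\sum_i\ell(\H_i(K\otimes_RX))\,s^i\Bigr)P_k(s).
$$
In particular, $\curv M\le\kappa$ for every finitely generated module $M$.
\item
One has $1\le\kappa<\infty$, and $P_k(s)\to\infty$ as $s$ increases to $1/\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\nu$ be the number of chosen generators.
As $K\otimes_Rk$ has zero differential, we have $P_X\preccurlyeq(1+s)^\nu P_X=P_{K\otimes_RX}$.
Poincar\'e series are subadditive on exact triangles, so it remains to apply the tower used for \eqref{cells} to $K\otimes_RX$.

(2) Write $b_n=b_n(k)$, and note that $b_n\ge1$.
Apply (1) to $\syz^nk$ and add the coefficients in degrees at most $m$.
With Proposition \ref{upper}(1), this gives
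$$
b_m(\syz^nk)\le\ell(K\otimes_R\syz^nk)\,b_m\le(2^\nu+\ell(K))\,b_nb_m.
$$
Since $b_{m+n}\le b_n+b_m(\syz^nk)$, we obtain $b_{m+n}\le c\,b_mb_n$, where $c=1+2^\nu+\ell(K)$.
Thus the sequence $(cb_n)$ is submultiplicative.
By Fekete's lemma the limit $\lambda=\lim_nb_n^{1/n}$ exists and is finite, and $cb_n\ge\lambda^n$ for all $n\ge0$.

As $R$ is singular, $\beta_n(k)\ge1$ for all $n$.
Hence $\kappa\ge1$, and therefore $\lambda=\kappa$.
If $\kappa=1$, then $P_k(s)\ge1/(1-s)$ for $0<s<1$.
If $\kappa>1$, then for $0<s<1/\kappa$ we have
$$
P_k(s)=(1-s)\sum_nb_ns^n\ge\frac{1-s}{c\,(1-\kappa s)}.
$$
In both cases the assertion follows.
\end{proof}

\begin{prop}\label{field}
Let $(R,\m,k)$ be a local ring and $t\ne0$.
Assume that $t<0$ or that $R$ is Gorenstein.
Then $\delta_t(k,k)=0$ in $\dsg(R)$ if and only if $\kappa(R)<e^{|t|}$.
\end{prop}

\begin{proof}
If $R$ is regular, then $\dsg(R)=0$ and $\kappa(R)=0$, so both conditions hold.
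Assume that $R$ is singular, and put $\kappa=\kappa(R)$.

First let $t<0$.
Let $K$ be the Koszul complex on a generating set of $\m$.
Since $k$ is a direct summand of $K\otimes_Rk$, the inequality $\kappa<e^{-t}$ implies $\delta_t(k,k)=0$ by Proposition \ref{upper}(2).

Now suppose $\kappa\ge e^{-t}$, and set $t_0=-\log\kappa$, so that $t_0\le t<0$.
For $X\in\db(R)$ define
$$
w(X)=\limsup_{s\uparrow1/\kappa}\frac{P_X(s)}{P_k(s)}.
$$
This is a real number by Lemma \ref{series}(1).
Poincar\'e series are additive on direct sums and subadditive on exact triangles, and $P_{X[1]}(s)=sP_X(s)$.
Hence $w$ is a $t_0$-weight.
If $X$ is perfect, then $P_X$ is a Laurent polynomial, and Lemma \ref{series}(2) gives $w(X)=0$.
By Lemma \ref{weight}(3), $w$ induces a $t_0$-weight on $\dsg(R)$.
As $w(k)=1$, Lemma \ref{weight}(2) shows that $\delta_{t_0}(k,k)\ge1$.
Since $t_0/t\ge1$, Lemma \ref{basic}(3) shows that $\delta_t(k,k)\ne0$.

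Finally, let $R$ be Gorenstein of dimension $d$.
The functor $D=\mathbf{R}\!\Hom_R(-,R)$ preserves $\db(R)$ and the perfect complexes, and $Dk\cong k[-d]$.
Since $D$ is contravariant and exact, $X\mapsto\delta_t(k,(DX)[d])$ is a $(-t)$-weight on $\dsg(R)$.
Its value at $k$ is $\delta_t(k,k)\le1$.
Lemma \ref{weight}(2) gives $\delta_t(k,k)\le\delta_{-t}(k,k)$, and equality follows on replacing $t$ by $-t$.
This reduces the case $t>0$ to the case $t<0$.
\end{proof}

To pass from residue fields to the whole category, we move weights from $R$ to its localizations.

\begin{prop}\label{localize}
Let $\p$ be a prime ideal of a ring $R$, and let $K$ be the Koszul complex on a generating set of $\p$.
Let $u$ be a $t$-weight on $\db(R)$ such that $u(R)=0$ and $u(R/\q)=0$ for all prime ideals $\q\supsetneq\p$.
Then there is a $t$-weight $v$ on $\dsg(R_\p)$ with
$$
v(X_\p)=u(K\otimes_RX)\quad\text{for all }X\in\db(R).
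$$
\end{prop}

\begin{proof}
For $X,X'\in\db(R)$ the natural map
$$
\Hom_{\db(R)}(X,X')_\p\to\Hom_{\db(R_\p)}(X_\p,X'_\p)
$$
is bijective.
Thus every morphism $X_\p\to X'_\p$ is a unit multiple of the localization of a morphism $X\to X'$.
Every finitely generated $R_\p$-module is the localization of a finitely generated $R$-module.
By induction on the number of nonzero homology modules, every object of $\db(R_\p)$ is then isomorphic to some $X_\p$.
It also follows that every exact triangle in $\db(R_\p)$ is isomorphic to the localization of an exact triangle in $\db(R)$.

Suppose $X_\p\cong X'_\p$.
Choose a morphism $X\to X'$ which becomes invertible at $\p$, and let $C$ be its cone.
The homology of $K\otimes_RC$ is supported on prime ideals that strictly contain $\p$.
So $K\otimes_RC$ lies in the thick closure of the modules $R/\q$ with $\q\supsetneq\p$, and $u(K\otimes_RC)=0$.
It follows that $u(K\otimes_RX)=u(K\otimes_RX')$.

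Hence the formula in the statement defines a function $v$ on $\db(R_\p)$.
It is a $t$-weight, because objects, direct sums and exact triangles lift to $\db(R)$.
As $K$ is perfect, $v(R_\p)=u(K)=0$.
By Lemma \ref{weight}(3), $v$ descends to $\dsg(R_\p)$.
\end{proof}

We are ready to prove the statements of Section 1.

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Assertions (2) and (3) follow from (1) and Proposition \ref{field}, so we prove (1).
For a prime ideal $\p$, let $K$ be the Koszul complex on a generating set of $\p$.

Suppose that $\delta_t$ vanishes on $\dsg(R)$.
Fix $\p$, and choose $G$ with $\delta_t(G,R/\p)=0$.
Define a $t$-weight on $\dsg(R)$ by
$$
w(X)=\delta_t(k(\p),(K\otimes_RX)_\p),
$$
where the right side is computed in $\dsg(R_\p)$.
It takes finite values by \eqref{cells}.
Lemma \ref{weight}(2) gives $w(R/\p)\le w(G)\,\delta_t(G,R/\p)=0$.
Since $k(\p)$ is a direct summand of $(K\otimes_RR/\p)_\p$, we get $\delta_t(k(\p),k(\p))=0$.

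Conversely, suppose that $\delta_t(k(\p),k(\p))=0$ in $\dsg(R_\p)$ for all $\p$.
From now on, complexities of $R$-complexes are computed in $\dsg(R)$.
Let $\N$ consist of those $X\in\db(R)$ for which $\delta_t(G,X)=0$ for some $G$.
By Lemma \ref{basic}(1), a single $G$ works for any two objects of $\N$.
Hence $\N$ is a thick subcategory, and it contains $R$.

The modules $R/\p$ generate $\db(R)$, so it suffices to show that they all belong to $\N$.
If not, choose $\p$ maximal with $R/\p\notin\N$.
For $X\in\db(R)$ put
$$
u(X)=\inf_{N\in\N}\delta_t(R/\p\oplus N,X).
$$
By Lemma \ref{basic}(1) the family in this infimum is directed downwards, so $u$ is a $t$-weight.
Clearly $u(R/\p)\le1$.
If $X\in\N$, then taking $N=X[n]$ gives $u(X)\le e^{-nt}$ for all integers $n$, and so $u(X)=0$ because $t\ne0$.
By the maximality of $\p$, Proposition \ref{localize} applies to $u$ and provides a $t$-weight $v$ on $\dsg(R_\p)$.

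The complex $K\otimes_RR/\p$ is a finite direct sum of shifts of $R/\p$.
Therefore $v(k(\p))=u(K\otimes_RR/\p)$ is finite, and Lemma \ref{weight}(2) gives
$$
u(R/\p)\le u(K\otimes_RR/\p)=v(k(\p))\le v(k(\p))\,\delta_t(k(\p),k(\p))=0.
$$
So there is $N\in\N$ with $a:=\delta_t(R/\p\oplus N,R/\p)<1$.
Choose $H$ with $\delta_t(H,N)=0$, and set $G=R/\p\oplus H$.
Then $\delta_t(G,N)=0$ and $\delta_t(G,R/\p)\le1$.
By \eqref{mult},
$$
\delta_t(G,R/\p)\le a\,\delta_t(G,R/\p\oplus N)\le a\,\delta_t(G,R/\p).
$$
Hence $\delta_t(G,R/\p)=0$, which contradicts $R/\p\notin\N$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{ci}}]
A local ring $A$ is a complete intersection if and only if $\kappa(A)\le1$; see \cite[\S8.2]{Av}.
Complete intersections are Gorenstein, so (c) implies (a) by Theorem \ref{main}(3).
Trivially (a) implies (b).
If (b) holds, then Theorem \ref{main}(2) gives $\kappa(R_\p)<e^{-t}$ for all $\p$ and all $t<0$.
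Thus $\kappa(R_\p)\le1$ for all $\p$, and (c) follows.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{local}}]
Localizing a minimal free resolution of $R/\p$ and using Lemma \ref{series}(1), we obtain
\begin{equation}\label{kappa}
\kappa(R_\p)\le\curv(R/\p)\le\kappa(R)
\end{equation}
for all prime ideals $\p$.
For $t\ne0$, the stated value of $\delta_t(G,G)$ now follows from Theorem \ref{main} and Lemma \ref{basic}(2),(4).
For $t=0$ it is $1$, since $G\ne0$ and a tower for $G$ has at least one step.

If $\delta_t(G,G)=0$, then $\delta_t(G,\Phi^nG)=0$ for all $n$, so $h_t(\Phi)=-\infty$.
Let $\delta_t(G,G)=1$.
Every $\Phi^nG$ is a split generator, and complexities are invariant under $\Phi$.
So \eqref{mult} gives $\delta_t(G,\Phi^nG)\le\delta_t(G,\Phi G)^n$ and
$$
1\le\delta_t(G,\Phi^nG)\,\delta_t(\Phi^nG,G)\le\delta_t(G,\Phi^nG)\,\delta_t(\Phi G,G)^n.
$$
Therefore $-\log\delta_t(\Phi G,G)\le h_t(\Phi)\le\log\delta_t(G,\Phi G)$, and both bounds are finite.
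\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{inv}}]
A triangle equivalence preserves the set of $t$ for which $\delta_t$ vanishes.
So the first assertion follows from Corollary \ref{ci}.

Let $R$ and $R'$ be local.
If their singularity categories are zero, then both rings are regular and $\kappa(R)=\kappa(R')=0$.
Otherwise both are singular.
By Theorem \ref{main}(2) and \eqref{kappa}, the set of $t<0$ for which $\delta_t$ vanishes on $\dsg(R)$ is $(-\infty,-\log\kappa(R))$, and likewise for $R'$.
Hence $\kappa(R)=\kappa(R')$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{module}}]
Put $d=\dim R$ and $N=\syz^dM$.
Then $\curv N=\curv M$, and $M\cong N[d]$ in $\dsg(R)$.
The module $N_\p$ is free for all $\p\ne\m$, so $\Ext_R^1(N,\syz N)$ has finite length.
Choose a sequence $\xx$ that annihilates this module and generates an $\m$-primary ideal.
Multiplication by each $x_i$ on $N$ then factors through a free cover of $N$, and hence is zero in $\dsg(R)$.

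By \cite[Proposition 2.3]{DT}, a finitely generated module on which each member of $\xx$ acts as zero in $\dsg(R)$ is a direct summand of its Koszul complex on $\xx$ in $\dsg(R)$.
Thus Proposition \ref{upper}(2) gives
$$
\delta_t(k,M)=e^{dt}\,\delta_t(k,N)\le e^{dt}\,\delta_t(k,\K(\xx)\otimes_RN)=0.\qedhere
$$
\end{proof}

\end{document}
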